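\documentclass[12pt, letterpaper]{article}
\usepackage{amssymb, amsmath}
\usepackage{amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Integrable derivations and linear Artin approximation for isomorphisms of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Artin function of the isomorphism problem is eventually linear for every complete noetherian local ring with algebraically closed residue field, in equal or mixed characteristic and with no condition on the singular locus. Its slope is $1$ in residue characteristic $0$. In residue characteristic $p$ it is a power of $p$, which we compute in terms of Hasse--Schmidt derivations, and every power of $p$ occurs.
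\end{abstract}

\tableofcontents

\section{Introduction}

We fix an algebraically closed field $k$ of characteristic $p\ge 0$. When $p=0$, the phrase ``a power of $p$'' means the number $1$. We also fix a local homomorphism $\Lambda\to A$ of complete noetherian local rings which identifies both residue fields with $k$. The maximal ideal of $A$ is denoted by $\m$. Automorphisms, isomorphisms and derivations are $\Lambda$-linear.

The problem studied here is the following: how accurate must an approximate automorphism of $A$ be in order to lie near a true one? Let $\beta(n)$ be the least integer $N\ge n$ such that every automorphism of $A/\m^N$ induces the same map on $A/\m^n$ as some automorphism of $A$. It is finite by the strong approximation theorem \cite{Art,PP}, and we call $\beta$ the \emph{Artin function} of $A$ over $\Lambda$. For $\Lambda=k$ it concerns isomorphisms of singularities. For a map $\Lambda=k[[s_1,\dots,s_e]]\to A=k[[X_1,\dots,X_d]]$ it concerns right equivalence of map germs.

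The strong approximation theorem does not tell us how fast $\beta$ grows. Linear bounds for Artin functions are known for linear equations (the Artin--Rees lemma) and for polynomial equations over a complete discrete valuation ring \cite{Gre}. A linear bound for all systems was conjectured in \cite{Spi} and disproved by Rond \cite{Ron1}. What remains is to decide linearity for the systems that arise in practice; see the survey \cite{Ron2}. Isomorphisms of modules are governed by linear equations and were treated by Guralnick \cite{Gur}. For isomorphisms of rings, van den Dries \cite{vdD} proved a qualitative approximation theorem. Quantitative results are available for isolated singularities, by the method of Tougeron and Elkik \cite{Elk,CS}, and in characteristic $0$, where the exponential map linearizes the action of the automorphism group (cf.\ \cite{BK}). Neither method applies to non-isolated singularities when $p>0$, where orbit maps can be inseparable \cite{GP}. We know of no earlier bound, linear or not, for the growth of $\beta$ in this generality.

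Our main theorem settles the question, and it determines $\beta$ up to an additive constant. For $1\le m\le\infty$, let $\Der^m$ be the module of \emph{$m$-integrable derivations} \cite{Mat,Nar}. It consists of the derivations $\delta$ of $A$ such that $a\mapsto a+\delta(a)t$ lifts to a $\Lambda$-algebra homomorphism $A\to A[[t]]/(t^{m+1})$, where $t^\infty=0$.

\begin{theorem}[= Theorem \ref{main}]
There are a power $q$ of $p$ and an integer $b$ such that
$$\beta(n)=qn+b\qquad\text{for all sufficiently large } n.$$
The slope $q$ is the smallest power of $p$ for which $\Der^q/\Der^\infty$ has finite length.
\end{theorem}

The slope is $1$ if $p=0$ or if the singularity is isolated (Remark \ref{isolated}). For $p>0$, every power of $p$ is the slope of a normal hypersurface of dimension three (Proposition \ref{normal example}). We do not give an effective bound for $b$.

The proof also describes the automorphism groups of the truncations of $A$. Because of inseparability, their dimensions cannot be read off from derivations alone.

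\begin{theorem}[= Theorem \ref{poincare}]
Suppose that $\Lambda$ is a $k$-algebra. For large $N$, the dimension of the algebraic group $\Aut(A/\m^N)$ is a quasi-polynomial in $N$ whose period divides $q$. In particular, the series $\sum_N \dim\Aut(A/\m^N)\,T^N$ is rational.
\end{theorem}

In Section 2, we set up the obstruction theory of Hasse--Schmidt derivations of $A$. The obstruction groups $O_m$ and their main properties are due to Miyamoto \cite[Section 2]{Miy1}, building on work of Tirado Hern\'andez \cite{Tir}, for algebras essentially of finite type over $k$. We adapt those arguments to our setting and add an Artin--Rees lemma for the $O_m$.

In Section 3, we show that $\Der^m=\Der^\infty$ for some finite $m$. Narv\'aez Macarro \cite{Nar} asked whether this holds for algebras of finite type, and over $k$ that case is treated in \cite{Miy2}. We need it for complete rings over a base, so we give a proof.

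Section 4 contains the main step. Suppose that an approximate automorphism moves the coordinates by terms of order $n$ and preserves the equations up to order $qn$. We show that its displacement and its error agree, to any prescribed number of further orders, with the derivation and the obstruction of a single Hasse--Schmidt derivation of length $q-1$. The nonlinear approximation problem thereby becomes a comparison of two filtrations on $O_q$.

In Section 5, we carry out this comparison and prove the two theorems. In Section 6, we construct singularities of any prescribed slope.

\section{Hasse--Schmidt derivations and their obstructions}

Choose a surjection $P=\Lambda[[X_1,\dots,X_d]]\to A$. Let $x\in A^d$ be the image of $X=(X_1,\dots,X_d)$, and let $f\in P^r$ be a column of generators of the kernel $J$. Congruences between vectors are taken entry by entry. For an ideal $I\subset A$ and a real number $\nu$, we put $I^\nu=I^{\lceil\nu\rceil}$ if $\nu>0$, and $I^\nu=A$ otherwise.

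\begin{definition}
Let $H^0$ be the set of vectors
$$E(X,t)=X+E_1t+E_2t^2+\cdots\in P[[t]]^d.$$
They correspond to the $\Lambda[[t]]$-automorphisms of $P[[t]]$ that are the identity modulo $t$, and they form a group under $E*F=E(F(X,t),t)$. For $0\le m\le\infty$, put
$$H^m=\{E\in H^0\mid f(E(x,t))\in t^{m+1}A[[t]]^r\}.$$
This is the stabilizer of the ideal $(J,t^{m+1})$, hence a subgroup. We write $\partial E=E_1(x)\in A^d$.
\end{definition}

A derivation $\delta$ of $A$ is determined by $\delta(x)\in A^d$. With this identification we have
$$\Der^m=\partial H^m\subset A^d\qquad(1\le m\le\infty).$$

For $1\le m<\infty$ and $E\in H^{m-1}$, we can write
\begin{equation}\label{basic}
f(E(X,t))=(1+tU(X,t))\,f(X)+t^m v(X,t),
\end{equation}
where $U$ is an $r\times r$ matrix and $v$ is a column vector, both over $P[[t]]$. For $E\in H^\infty$, we have the same identity without the last term.

\begin{definition}[cf.\ {\cite[Section 2]{Miy1}}]
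For $1\le m<\infty$ and $E\in H^{m-1}$, let $o_m(E)=v(x,0)\in A^r$ be the coefficient of $t^m$ in $f(E(x,t))$. We put
$$O_m=o_m(H^{m-1})\subset A^r.$$
\end{definition}

We use two standard operations \cite{Nar}. For $a\in P$ and $\ell\ge2$, put
$$a\bullet E=E(X,at),\qquad E[\ell]=E(X,t^\ell).$$
For $a\in A$, the symbol $a\bullet E$ is formed with any lift of $a$ to $P$.

\begin{lemma}\label{rules}
Let $1\le m<\infty$ and $E\in H^{m-1}$.
\begin{enumerate}[label=(\roman*)]
\item The maps $\partial$ and $o_m$ are group homomorphisms, and $\ker o_m=H^m$.
\item We have $a\bullet E\in H^{m-1}$, $\partial(a\bullet E)=a\,\partial E$ and $o_m(a\bullet E)=a^m o_m(E)$.
\item We have $E[\ell]\in H^{m\ell-1}$, $\partial E[\ell]=0$ and $o_{m\ell}(E[\ell])=o_m(E)$. In particular, $O_m\subset O_{m\ell}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $F\in H^{m-1}$, substitute $F(x,t)$ for $X$ in \eqref{basic} and take the coefficient of $t^m$. This gives $o_m(E*F)=o_m(F)+o_m(E)$. The other assertions follow from the definitions.
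\end{proof}

For a power $q$ of $p$, let $B_q$ be the subring of $A$ generated by all $q$-th powers. By Lemma \ref{rules}, $O_q$ is a $B_q$-submodule of $A^r$.

\begin{lemma}\label{Bq}
The ring $B_q$ is noetherian, and $A$ is a finite $B_q$-module.
\end{lemma}
\begin{proof}
We may assume $q=p^i>1$. The $(q-1)$-st finite difference of $T^q$ is $q!\,T$ plus an integer. Hence $B_q\supset q!\,A=p^eA$, where $p^e$ is the $p$-part of $q!$.

By Cohen's theorem, $A$ is a quotient of $S=W(k)[[Y_1,\dots,Y_s]]$. Let $\phi$ be the Frobenius lift of $S$ with $\phi(Y_j)=Y_j^p$, and let $n=i+e$. By Dwork's lemma on ghost components, for each $h\in S$ there are $h_0,\dots,h_n\in S$ with
$$\phi^n(h)=\sum_{j=0}^n p^jh_j^{p^{n-j}}.$$
The terms with $j\le e$ are integer multiples of $q$-th powers, and the others are divisible by $p^e$. Thus $B_q$ contains the image of the noetherian ring $\phi^n(S)=W(k)[[Y_1^{p^n},\dots,Y_s^{p^n}]]$, over which $A$ is finite. Both assertions follow.
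\end{proof}

\begin{lemma}\label{AR}
Let $q$ be a power of $p$, let $I=(y_1,\dots,y_s)$ be an ideal of $A$, and put $M_N=O_q\cap I^NA^r$.
\begin{enumerate}[label=(\roman*)]
\item For all large $N$, we have $M_{N+q}=\sum_i y_i^qM_N$.
\item There is an integer $c\ge0$ such that, for every $N$, each element of $M_N$ is a finite sum of elements $y^qw$ with $y\in I^{N/q-c}$ and $w\in O_q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathfrak b=(y_1^q,\dots,y_s^q)B_q$. We have $I^{N+q}=\mathfrak bI^N$ for $N\ge sq$. So, as $N$ runs through a residue class modulo $q$, the $I^NA^r$ form a $\mathfrak b$-stable filtration of the finite $B_q$-module $A^r$. By the Artin--Rees lemma, the induced filtration of $O_q$ is $\mathfrak b$-stable. This proves (i), and (ii) follows by iteration.
\end{proof}

The next proposition, and the idea of averaging over roots of unity in its proof, come from \cite{Tir} and \cite[Section 2]{Miy1}.

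\begin{proposition}\label{structure}
Let $q$ be a power of $p$.
\begin{enumerate}[label=(\roman*)]
\item If $m=q\ell$, where $\ell>1$ is invertible in $k$, then $O_m=O_q$ and $\Der^m=\Der^{m-1}$.
\item If $q>1$ and $E\in H^{q-1}$ satisfies $\partial E\in\Der^q$, then $o_q(E)\in O_{q/p}$.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (i), take any $E\in H^{m-1}$. In case (ii), put $m=q$ and $\ell=p$. In this case we may multiply $E$ by an element of $H^q$ to get $\partial E=0$. We may then delete the term $E_1t$, since this does not change $E(x,t)$. We show in both cases that $o_m(E)\in O_{m/\ell}$.

Suppose that $E_j\ne0$ for some $j<m$ with $\ell\nmid j$, and take the least such $j$. The elements $F\in H^0$ with $F_i=0$ for all $i<j$ not divisible by $\ell$ form a subgroup, on which $F\mapsto F_j$ is additive. By Hensel's lemma, the roots of unity of $k$ lift to $\Lambda$. We define $E'\in H^{m-1}$ in this subgroup as follows.

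In case (i), let $E'$ be the product of the $\zeta\bullet E$ over the $\ell$-th roots of unity $\zeta$. Then $E'_j=\sum_\zeta\zeta^jE_j=0$ and $o_m(E')=\ell\,o_m(E)$.

In case (ii), $j>1$ is prime to $p$. Let $\zeta$ be a primitive $j$-th root of unity and $E'=(\zeta\bullet E)*E^{-1}$. Then $E'_j=0$ and $o_m(E')=(\zeta^q-1)\,o_m(E)$.

After finitely many repetitions, we reach an element congruent to some $F[\ell]$ modulo $t^{m+1}$, and then $F\in H^{m/\ell-1}$. Therefore $u\cdot o_m(E)\in O_{m/\ell}$ for a unit $u$ of $A$ that lies in $B_{m/\ell}$. As $A$ is integral over $B_{m/\ell}$, the element $u$ is invertible in $B_{m/\ell}$. Hence $o_m(E)\in O_{m/\ell}$.

This proves (ii) and the equality $O_m=O_q$ in (i). Finally, in case (i), choose $F\in H^{q-1}$ with $o_q(F)=o_m(E)$. Then $E*F[\ell]^{-1}$ belongs to $H^m$ and has the same image under $\partial$ as $E$. Thus $\Der^{m-1}=\Der^m$.
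\end{proof}

\section{Integrable derivations of complete local rings}

Let $O_\infty$ be the increasing union of the $O_q$ over all powers $q$ of $p$. By Proposition \ref{structure}, it contains every $O_m$.

\begin{lemma}\label{integration}
Let $q$ be a power of $p$, and let $g\in A$ satisfy $g^qO_\infty\subset O_q$. Then $g^C\Der^q\subset\Der^\infty$ for some $C\ge1$.
\end{lemma}
\begin{proof}
The $B_q$-module $M=A^r/O_q$ is noetherian. Hence, for large $a$, multiplication by $g^q$ is injective on $g^{qa}M$. It follows that
\begin{equation}\label{deep}
O_\infty\cap g^CA^r\subset O_q
\end{equation}
for large $C$. Choose $c$ as in Lemma \ref{AR} (ii) for $I=(g)$, simultaneously for all powers $q'\le q$ of $p$. Fix a positive multiple $C$ of $q$ such that \eqref{deep} holds and $e_0:=C/q-c\ge qc$.

Let $E\in H^q$. We construct $z_m\in A[[t]]^d$ for $m\ge q+1$ such that
$$z_m\equiv x \pmod{g^{e_0}t},\qquad f(z_m)\equiv0\pmod{g^Ct^m}.$$
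We begin with $z_{q+1}=E(x,g^Ct)$.

Given $z_m$, let $w$ be the coefficient of $t^m$ in $f(z_m)$. Lifting $z_m$ to $H^{m-1}$ shows that $w\in O_m\cap g^CA^r$. Let $q'=\gcd(q,m)$. Then $w\in O_{q'}$, by \eqref{deep} if $q'=q$ and by Proposition \ref{structure} (i) otherwise. By Lemma \ref{AR} (ii), there is $F\in H^{q'-1}$ with
$$w=-g^{q'e}o_{q'}(F),\qquad e=C/q'-c\ge e_0.$$
Put $\tau=g^et^{m/q'}$ and $z_{m+1}=F(z_m,\tau)$. Then $z_{m+1}\equiv z_m$ modulo $\tau$. The identity \eqref{basic} for $F$ gives
$$f(z_{m+1})=(1+\tau U(z_m,\tau))f(z_m)+g^{q'e}t^m\,v(z_m,\tau).$$
Here $v(z_m,\tau)\equiv o_{q'}(F)$ modulo $g^{e_0}t$, and $q'e+e_0\ge C$. Thus
$$f(z_{m+1})\equiv f(z_m)-wt^m\equiv0\pmod{g^Ct^{m+1}},$$
as required.

The integers $m/q'$ are at least $2$ and tend to infinity. So the $z_m$ converge $t$-adically to a solution of $f=0$, and their coefficient of $t$ is always $g^C\partial E$. Hence $g^C\partial E\in\Der^\infty$.
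\end{proof}

\begin{theorem}\label{leaps}
There is a power $q$ of $p$ such that $\Der^q=\Der^\infty$.
\end{theorem}
\begin{proof}
Let $Z_q\subset\operatorname{Spec}A$ be the common zero set of the elements $g$ with $g^qO_\infty\subset O_q$. By Lemma \ref{integration}, $Z_q$ contains the support of $\Der^q/\Der^\infty$. The closed sets $Z_q$ decrease with $q$, so we can choose $q$ with $Z_{q'}=Z_q$ for all $q'\ge q$. It suffices to show that $Z_q$ is empty.

Otherwise, let $\p$ be a generic point of $Z_q$. The module $(\Der^q/\Der^\infty)_\p$ has finite length. Hence there is a power $q'\ge q$ of $p$ such that $(\Der^{m-1}/\Der^m)_\p=0$ for all $m>q'$.

Let $q''>q'$ be a power of $p$, and let $w=o_{q''}(E)\in O_{q''}$. There is $g\notin\p$ with $g\,\partial E\in\Der^{q''}$. Proposition \ref{structure} (ii), applied to $g\bullet E$, gives $g^{q''}w\in O_{q''/p}$. By repeating this, for each $w\in O_\infty$ we find $h\notin\p$ with $h^{q'}w\in O_{q'}$. The $B_{q'}$-submodule of $A^r$ spanned by $O_\infty$ is finitely generated, so one $h$ works for all $w$. Thus $\p\notin Z_{q'}=Z_q$, a contradiction.
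\end{proof}

\begin{definition}\label{slope}
We denote by $q(A)$ the smallest power $q$ of $p$ such that $\Der^q/\Der^\infty$ has finite length. It exists by Theorem \ref{leaps}.
\end{definition}

\begin{remark}\label{isolated}
If $p=0$, then $q(A)=1$. The same holds if the singularity is isolated, in the sense that $T^1=\operatorname{Hom}_P(J,A)/O_1$ has finite length. Indeed, for $E\in H^{m-1}$, the coefficient of $t^m$ in $h(E(x,t))$ is a $P$-linear function of $h\in J$. So $O_\infty/O_1\subset T^1$, and Lemma \ref{integration} applies with $q=1$ to a power of each element of $\m$.
\end{remark}

\section{Approximate automorphisms}

\begin{definition}
A \emph{point} is a vector $z\in\m A^d$, and a \emph{solution} is a point with $f(z)=0$. For $E\in H^0$ and $y\in\m$, the \emph{move} $(E,y)$ is the map $z\mapsto E(z,y)$ on points. We call it \emph{exact} if $E\in H^\infty$.
\end{definition}

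Endomorphisms of $A/\m^N$ correspond to classes modulo $\m^N$ of points with $f(z)\equiv0$ modulo $\m^N$, and endomorphisms of $A$ correspond to solutions. An endomorphism that is an automorphism modulo $\m^2$ is surjective, hence an automorphism.

Each move is a bijection, with inverse $(E^{-1},y)$, and it preserves congruences modulo every power of $\m$. By \eqref{basic}, an exact move multiplies $f(z)$ by a matrix congruent to $1$ modulo $\m$. In particular, exact moves permute the solutions.

\begin{lemma}\label{moves}
Let $n\ge1$, and let $z$ be a point with $z\equiv x$ modulo $\m^n$. Let $z'$ be obtained from $z$ by a finite sequence of moves $(E^{(i)},y_i)$ with $y_i\in\m^n$. Let $G$ be the product of the $y_i\bullet E^{(i)}$ in any order.
\begin{enumerate}[label=(\roman*)]
\item We have $z'\equiv z+\partial G$ modulo $\m^{2n}$.
\item Suppose that $f(z)\equiv0$ modulo $\m^N$, and that $E^{(i)}\in H^{m-1}$ and $y_i^m\in\m^N$ for all $i$. Then $f(z')\equiv f(z)+o_m(G)$ modulo $\m^{N+n}$. In particular, $f(z')\equiv0$ modulo $\m^N$.
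\end{enumerate}
\end{lemma}
\begin{proof}
Consider a single move $(E,y)$. Assertion (i) follows from $E_1(z)\equiv E_1(x)$ modulo $\m^n$. Assertion (ii) follows from
$$f(E(z,y))=f(z)+yU(z,y)f(z)+y^mv(z,y)$$
and $v(z,y)\equiv o_m(E)$ modulo $\m^n$. The new point satisfies the same hypotheses as $z$, so the general case follows from Lemma \ref{rules}.
\end{proof}

For each power $q$ of $p$, fix a constant $c_q$ as in Lemma \ref{AR} (ii) with $I=\m$. The following proposition is the main step of the paper.

\begin{proposition}\label{key}
Let $q$ be a power of $p$ and let $C\ge0$ be an integer. For all sufficiently large $n$, every point $z$ with $z\equiv x$ modulo $\m^n$ has the following properties.
\begin{itemize}
\item[$(S_q)$] If $f(z)\equiv0$ modulo $\m^{qn}$, then there is $E\in H^{q-1}$ with
$$z-x\equiv\partial E\pmod{\m^{n+C}},\qquad f(z)\equiv o_q(E)\pmod{\m^{qn+C}}.$$
\item[$(T_q)$] If $f(z)\equiv0$ modulo $\m^{q(n+C+c_q)}$, then $z-x\in\Der^q+\m^{n+C}A^d$.
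\end{itemize}
\end{proposition}
\begin{proof}
We regard $(S_q)$ and $(T_q)$ as statements about all $C$. We prove $(S_1)$, then that $(S_q)$ implies $(T_q)$, and finally, for $p>0$, that $(S_q)$ and $(T_q)$ imply $(S_{pq})$. All lower bounds on $n$ below are independent of $z$.

\emph{Proof of $(S_1)$.} Let $\xi\in P^d$ lift $z-x$, and put $E=X+\xi t$. Then $\partial E=z-x$. Taylor's formula gives $f(z)\equiv o_1(E)$ modulo $\m^{2n}$.

\emph{Proof of $(T_q)$.} Apply $(S_q)$ with the constant $q(C+c_q)$. We obtain $E\in H^{q-1}$ with $z-x\equiv\partial E$ modulo $\m^{n+C}$ and $o_q(E)\in\m^{q(n+C+c_q)}A^r$. By the choice of $c_q$, we have $o_q(E)=o_q(G)$, where $G$ is a product of elements $y_i\bullet E^{(i)}$ with $y_i\in\m^{n+C}$ and $E^{(i)}\in H^{q-1}$. Then $E*G^{-1}\in H^q$, so $\partial E-\partial G\in\Der^q$. As $\partial G\in\m^{n+C}A^d$, this proves $(T_q)$.

\emph{Proof of $(S_{pq})$.} Suppose that $f(z)\equiv0$ modulo $\m^{pqn}$. By the Artin--Rees lemma, there is an integer $c\ge0$ with
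$$\Der^q\cap\,\m^sA^d\subset\m^{s-c}\Der^q\qquad\text{for all } s.$$
Put $n'=n-c$ and $n_1=pn'-c_q$. For large $n$, we have $n_1\ge n+C$.

We construct points $z_n=z,\ z_{n+1},\dots,z_{n_1}$ with $z_s\equiv x$ modulo $\m^s$. Each of them will be obtained from $z$ by moves $(E^{(i)},y_i)$ with $E^{(i)}\in H^{pq-1}$ and $y_i\in\m^{n'}$. By Lemma \ref{moves} (ii), this guarantees
\begin{equation}\label{precision}
f(z_s)\equiv0\pmod{\m^{pqn'}},
\end{equation}
however many moves are used.

Suppose that $z_s$ has been constructed and $s<n_1$. Then $q(s+1+c_q)\le pqn'$. So $(T_q)$, with the constant $1$, gives $\delta\in\Der^q$ with $z_s-x\equiv\delta$ modulo $\m^{s+1}$. Note that $\delta\in\m^sA^d$. By Proposition \ref{structure} (i), we have $\Der^q=\Der^{pq-1}$. Hence we can write
$$-\delta=\sum_i y_i\,\partial E^{(i)},\qquad y_i\in\m^{s-c},\quad E^{(i)}\in H^{pq-1}.$$
Let $z_{s+1}$ be the result of applying these moves to $z_s$. By Lemma \ref{moves} (i), $z_{s+1}\equiv z_s-\delta$ modulo $\m^{2(s-c)}$. For large $n$, this gives $z_{s+1}\equiv x$ modulo $\m^{s+1}$.

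Put $z'=z_{n_1}$. Let $G\in H^{pq-1}$ be the product of the $y_i\bullet E^{(i)}$ over all the moves used. Lemma \ref{moves} gives
$$z'\equiv z+\partial G\pmod{\m^{2n'}},\qquad f(z')\equiv f(z)+o_{pq}(G)\pmod{\m^{pqn'+n'}}.$$
For large $n$, these two exponents are at least $n+C$ and $pqn+C$, respectively.

By \eqref{precision}, we may apply $(S_q)$ to $z'$ with $n_1$ in place of $n$. The difference $pqn-qn_1=pqc+qc_q$ does not depend on $n$. We therefore obtain $F\in H^{q-1}$ with
$$f(z')\equiv o_q(F)\pmod{\m^{pqn+C}}.$$
Now let $E=F[p]*G^{-1}\in H^{pq-1}$. Since $z'\equiv x$ modulo $\m^{n+C}$, we have
\begin{align*}
\partial E&=-\partial G\equiv z-x \pmod{\m^{n+C}},\\
o_{pq}(E)&=o_q(F)-o_{pq}(G)\equiv f(z)\pmod{\m^{pqn+C}}.
\end{align*}
This proves $(S_{pq})$.
\end{proof}

\section{Linearity of the Artin function}

In this section, we put $q=q(A)$. A power of $\m$ kills $\Der^q/\Der^\infty$. By the Artin--Rees lemma, we can therefore fix an integer $c\ge0$ such that
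\begin{equation}\label{exactAR}
\Der^q\cap\,\m^sA^d\subset\m^{s-c}\Der^\infty\qquad\text{for all large } s.
\end{equation}

We use the strong approximation theorem of Pfister and Popescu \cite{PP} in the following form. Given finitely many equations in $A[[Y_1,\dots,Y_e]]$ and an integer $n$, there is an integer $N$ such that every solution modulo $\m^N$ in $\m A^e$ is congruent modulo $\m^n$ to a true solution. Applied to $f$ with $n\ge2$, it shows that $\beta(n)$ is finite.

\begin{lemma}\label{coarse}
There is an integer $n_0\ge2$ with the following property. Let $n\ge n_0$, and let $z$ be a point with
$$z\equiv x\pmod{\m^{n_0}},\qquad f(z)\equiv0\pmod{\m^{q(n+c_q)}}.$$
Then $\Psi(z)\equiv x$ modulo $\m^n$ for some composition $\Psi$ of exact moves. Consequently, $\beta(n)\le q(n+c_q)$ for all large $n$.
\end{lemma}
\begin{proof}
Choose $n_0\ge 2c+2$ so that \eqref{exactAR}, and $(T_q)$ with the constant $1$, hold from $n_0$ on. Suppose that $z\equiv x$ modulo $\m^s$ with $n_0\le s<n$. By $(T_q)$ and \eqref{exactAR},
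$$x-z\equiv\sum_i y_i\,\partial E^{(i)}\pmod{\m^{s+1}},\qquad y_i\in\m^{s-c},\quad E^{(i)}\in H^\infty.$$
By Lemma \ref{moves} (i), these moves take $z$ to a point congruent to $x$ modulo $\m^{s+1}$. Being exact, they preserve the hypothesis on $f(z)$. Induction on $s$ produces $\Psi$.

The point $\Psi^{-1}(x)$ is a solution congruent to $z$ modulo $\m^n$. If $q(n+c_q)\ge\beta(n_0)$, then every automorphism of $A/\m^{q(n+c_q)}$ becomes the identity modulo $\m^{n_0}$ after composition with a suitable automorphism of $A$. This gives the last assertion.
\end{proof}

\begin{definition}
For integers $n$ and $b$, let $(*_{n,b})$ be the following condition: every $E\in H^{q-1}$ with $o_q(E)\in\m^{qn+b}A^r$ satisfies
$$\partial E\in\Der^q+\m^nA^d.$$
\end{definition}

\begin{proposition}\label{criterion}
Fix an integer $b$, with $b\ge0$ if $q=1$. For all sufficiently large $n$:
\begin{enumerate}[label=(\roman*)]
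\item We have $\beta(n)\le qn+b$ if and only if $(*_{n,b})$ holds.
\item The condition $(*_{n,b})$ implies $(*_{n+1,b})$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $n'=n-c_q-|b|$. Then $q(n'+c_q)\le qn+b$, and $n-n'$ does not depend on $n$.

(i) Assume $(*_{n,b})$, and consider an automorphism of $A/\m^{qn+b}$. By Lemma \ref{coarse}, after composing with an automorphism of $A$ we may assume that it is given by a point $z\equiv x$ modulo $\m^{n'}$. By $(S_q)$, there is $E\in H^{q-1}$ with
$$z-x\equiv\partial E\pmod{\m^n},\qquad o_q(E)\equiv f(z)\equiv0\pmod{\m^{qn+b}}.$$
So $z-x\equiv\delta$ modulo $\m^n$ for some $\delta\in\Der^q\cap\,\m^{n'}A^d$. By \eqref{exactAR}, we can write $\delta=\sum_iy_i\,\partial E^{(i)}$ with $y_i\in\m^{n'-c}$ and $E^{(i)}\in H^\infty$. These exact moves take $x$ to a solution congruent to $x+\delta$ modulo $\m^{2(n'-c)}$, hence to $z$ modulo $\m^n$. Thus $\beta(n)\le qn+b$.

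Conversely, assume $\beta(n)\le qn+b$. Let $E\in H^{q-1}$ satisfy $o_q(E)\in\m^{qn+b}A^r$. By the choice of $c_q$, we have $o_q(E)=o_q(G)$, where $G$ is a product of elements $y_i\bullet E^{(i)}$ with $y_i\in\m^{n'}$ and $E^{(i)}\in H^{q-1}$. Apply the corresponding moves to $x$. By Lemma \ref{moves}, the resulting point $z$ satisfies
$$z-x\equiv\partial G\pmod{\m^{2n'}},\qquad f(z)\equiv o_q(E)\pmod{\m^{(q+1)n'}}.$$
For large $n$, it therefore defines an automorphism of $A/\m^{qn+b}$. By assumption, there is a solution $z^*\equiv z$ modulo $\m^n$. Applying $(T_q)$ to $z^*$ with the constant $n-n'$, we get $z^*-x\in\Der^q+\m^nA^d$. Hence $\partial G\in\Der^q+\m^nA^d$. Since $\partial E-\partial G\in\Der^q$, the condition $(*_{n,b})$ follows.

(ii) Let $o_q(E)\in\m^{q(n+1)+b}A^r$. By Lemma \ref{AR} (i), we can write
$$o_q(E)=\sum_iy_i^q\,o_q(E^{(i)}),\qquad y_i\in\m,\quad o_q(E^{(i)})\in\m^{qn+b}A^r.$$
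Then $\partial E-\sum_iy_i\,\partial E^{(i)}\in\Der^q$. By $(*_{n,b})$, each $\partial E^{(i)}$ lies in $\Der^q+\m^nA^d$. Hence $\partial E\in\Der^q+\m^{n+1}A^d$.
\end{proof}

\begin{theorem}\label{main}
There is an integer $b$ such that $\beta(n)=q(A)\,n+b$ for all sufficiently large $n$.
\end{theorem}
\begin{proof}
By Proposition \ref{criterion}, for each $b$ the inequality $\beta(n)\le qn+b$ is either true for all large $n$ or false for all large $n$. (If $q=1$ and $b<0$, it is false by the definition of $\beta$.) By Lemma \ref{coarse}, it is eventually true for $b=qc_q$. It remains to find, when $q>1$, a value of $b$ for which it is eventually false. The least $b$ for which it is eventually true then has the required property.

So let $q>1$. By Proposition \ref{structure} (i), $\Der^{q-1}=\Der^{q/p}$. By the minimality of $q$, the module $M=\Der^{q-1}/\Der^q$ has infinite length. By the Artin--Rees lemma, there is an integer $e\ge1$ such that
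$$M\cap\m^n(A^d/\Der^q)\subset\m^{n-e+1}M\qquad\text{for all } n\ge e.$$
By Nakayama's lemma, $\m^{n-e}M\ne\m^{n-e+1}M$. Hence there are $y\in\m^{n-e}$ and $E\in H^{q-1}$ with $\partial(y\bullet E)\notin\Der^q+\m^nA^d$. On the other hand, $o_q(y\bullet E)\in\m^{qn-qe}A^r$. Thus $(*_{n,-qe})$ fails for all $n\ge e$, and Proposition \ref{criterion} (i) finishes the proof.
\end{proof}

\begin{corollary}
Let $(A',\m')$ be another complete noetherian local $\Lambda$-algebra with residue field $k$. For all sufficiently large $n$, every isomorphism
$$A/\m^{qn+b}\to A'/\m'^{\,qn+b}$$
induces the same map $A/\m^n\to A'/\m'^{\,n}$ as some isomorphism $A\to A'$.
\end{corollary}
\begin{proof}
If $A\simeq A'$, this is Theorem \ref{main}. Otherwise, the truncations of high order are not isomorphic (cf.\ \cite{vdD}). Indeed, if they were, strong approximation would give surjections $A\to A'$ and $A'\to A$, and these would be isomorphisms.
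\end{proof}

\begin{theorem}\label{poincare}
Suppose that $\Lambda$ is a $k$-algebra. Let $W_N$ be the image of $O_q\cap\m^NA^r$ in $(\m^N/\m^{N+1})^r$. For all large $N$,
$$\dim\Aut(A/\m^{N+1})-\dim\Aut(A/\m^N)=d\cdot\dim_k\m^N/\m^{N+1}-\dim_kW_N.$$
In particular, $\dim\Aut(A/\m^N)$ is eventually a quasi-polynomial whose period divides $q$.
\end{theorem}
\begin{proof}
Take $n_0>qc_q$ as in Lemma \ref{coarse}. Let $K_N$ be the kernel of
$$\Aut(A/\m^N)\to\Aut(A/\m^{n_0}).$$
The image of this map is the same for all $N\ge\beta(n_0)$, so it suffices to prove the formula for the $K_N$.

Let $V_N$ be the affine algebraic set of classes modulo $\m^{N+1}$ of points $z$ with $z\equiv x$ modulo $\m^{n_0}$ and $f(z)\equiv0$ modulo $\m^N$. Then
$$\dim V_N=\dim K_N+d\cdot\dim_k\m^N/\m^{N+1}.$$
Consider the morphism $V_N\to(\m^N/\m^{N+1})^r$ given by $z\mapsto f(z)$. Its fiber over $0$ is $K_{N+1}$. We claim that, for large $N$, its image is $W_N$ and all its nonempty fibers have the same dimension. The formula follows from this claim.

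Let $z$ represent an element of $V_N$, and put $n=\lfloor N/q\rfloor-c_q$. By Lemma \ref{coarse}, exact moves take $z$ to a point congruent to $x$ modulo $\m^n$. They do not change $f(z)$ modulo $\m^{N+1}$. As $N+1-qn$ is bounded, $(S_q)$ gives $f(z)\in O_q+\m^{N+1}A^r$. So the image is contained in $W_N$.

Conversely, let $w\in O_q\cap\m^NA^r$. Write $w=\sum_iy_i^qo_q(E^{(i)})$ with $y_i\in\m^{N/q-c_q}$. Apply Lemma \ref{moves} with $n_0$ and $N-qc_q$ in place of $n$ and $N$. It shows that the composition of the moves $(E^{(i)},y_i)$ is an injective morphism $V_N\to V_N$ that adds $w$ to $f(z)$ modulo $\m^{N+1}$. The same applies to $-w$, and the claim follows.

Finally, let $y_1,\dots,y_s$ generate $\m$. Then $\bigoplus_NW_N$ is a graded submodule of $(\operatorname{gr}_\m A)^r$ over the $k$-algebra generated by the classes of $y_1^q,\dots,y_s^q$ in degree $q$. The ring $\operatorname{gr}_\m A$ is finite over this algebra. Hence $\dim_kW_N$ is eventually a quasi-polynomial whose period divides $q$, and the last assertion follows by summation.
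\end{proof}

\section{Singularities with a prescribed slope}

In this last section, we assume $p>0$ and $\Lambda=k$. Let $q>1$ be any power of $p$. We begin with a ring for which both theorems can be checked by hand.

\begin{example}
Let $A=k[[u,v]]/(u^q)$. Write an element of $\m$ as $ua+h(v)$, with $a\in A$ and $h\in vk[[v]]$. Its $q$-th power is $h(v)^q$. Thus it can be the image of $u$ under an endomorphism of $A/\m^N$ exactly when $h$ has order at least $\lceil N/q\rceil$, and under an endomorphism of $A$ exactly when $h=0$. It follows that
$$\beta(n)=qn-q+1\qquad(n\ge2),$$
$$\dim\Aut(A/\m^N)=2\dim_k\m/\m^N-\lceil N/q\rceil+1\qquad(N\ge2).$$
In particular, the period in Theorem \ref{poincare} can be exactly $q$.
\end{example}

Large slopes are not caused only by nilpotent elements. The next ring is the product of a rational double point and a line.

\begin{proposition}\label{normal example}
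The Artin function of the normal domain
$$A=k[[u,v,w_1,w_2]]/(w_1w_2-u^q)$$
has slope $q$.
\end{proposition}
\begin{proof}
As $w_1,w_2$ is a regular sequence in $A$, the module $\Der^1$ is free with basis $\partial_u$, $\partial_v$ and $\theta=w_1\partial_{w_1}-w_2\partial_{w_2}$. Let $\p=(u,w_1,w_2)$ and
$$M=\p\,\partial_u+A\,\partial_v+A\,\theta.$$
The following substitutions, in which the other variables are fixed, integrate $\partial_v$, $\theta$, $u\partial_u$ and $w_1\partial_u$, respectively:
\begin{align*}
v&\mapsto v+t,\\
(w_1,w_2)&\mapsto((1+t)w_1,\ (1+t)^{-1}w_2),\\
(u,w_1)&\mapsto((1+t)u,\ (1+t)^qw_1),\\
(u,w_2)&\mapsto(u+w_1t,\ w_2+w_1^{q-1}t^q).
\end{align*}
By symmetry, $w_2\partial_u$ is also integrable, so $M\subset\Der^\infty$. The substitution $u\mapsto u+t$ shows that $\partial_u\in\Der^{q-1}$. Hence $\Der^{q-1}=\Der^1$.

Suppose that $a\,\partial_u\in\Der^q$, and extend it to a $k[t]$-automorphism $\varphi$ of $A[t]/(t^{q+1})$. The Jacobian ideal $(w_1,w_2)$ is a Fitting ideal of the module of continuous differentials over $k[t]$, so $\varphi$ preserves it. Reducing the relation $\varphi(w_1)\varphi(w_2)=\varphi(u)^q$ modulo $\p$, we obtain $a^qt^q\equiv0$. Thus $a\in\p$.

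We conclude that $\Der^q=\Der^\infty=M$, while $\Der^{q-1}/\Der^\infty\simeq k[[v]]$ has infinite length. Therefore $q(A)=q$, and the assertion follows from Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Art} M.~Artin, Algebraic approximation of structures over complete local rings, \emph{Publ. Math. IH\'ES} 36 (1969), 23--58.

\bibitem{BK} G.~Belitskii and D.~Kerner, Group actions on filtered modules and finite determinacy. Finding large submodules in the orbit by linearization, \emph{C. R. Math. Acad. Sci. Soc. R. Can.} 38 (2016).

\bibitem{CS} S.~D.~Cutkosky and H.~Srinivasan, An intrinsic criterion for isomorphism of singularities, \emph{Amer. J. Math.} 115 (1993), 789--821.

\bibitem{vdD} L.~van den Dries, Isomorphism of complete local noetherian rings and strong approximation, \emph{Proc. Amer. Math. Soc.} 136 (2008), 3435--3448.

\bibitem{Elk} R.~Elkik, Solutions d'\'equations \`a coefficients dans un anneau hens\'elien, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} (4) 6 (1973), 553--603.

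\bibitem{Gre} M.~J.~Greenberg, Rational points in Henselian discrete valuation rings, \emph{Publ. Math. IH\'ES} 31 (1966), 59--64.

\bibitem{GP} G.-M.~Greuel and T.~H.~Pham, On finite determinacy for matrices of power series, \emph{Math. Z.} 290 (2018), 759--774.

\bibitem{Gur} R.~M.~Guralnick, Lifting homomorphisms of modules, \emph{Illinois J. Math.} 29 (1985), 153--156.

\bibitem{Mat} H.~Matsumura, Integrable derivations, \emph{Nagoya Math. J.} 87 (1982), 227--245.

\bibitem{Miy1} T.~Miyamoto, Hasse-Schmidt derivations and locally trivial deformations in positive characteristic, arXiv preprint, 2025.

\bibitem{Miy2} T.~Miyamoto, Finiteness of leaps of modules of integrable derivations of algebras of finite type, preprint.

\bibitem{Nar} L.~Narv\'aez Macarro, On the modules of $m$-integrable derivations in non-zero characteristic, \emph{Adv. Math.} 229 (2012), 2712--2740.

\bibitem{PP} G.~Pfister and D.~Popescu, Die strenge Approximationseigenschaft lokaler Ringe, \emph{Invent. Math.} 30 (1975), 145--174.

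\bibitem{Ron1} G.~Rond, Sur la lin\'earit\'e de la fonction de Artin, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} (4) 38 (2005), 979--988.

\bibitem{Ron2} G.~Rond, Artin approximation, \emph{J. Singul.} 17 (2018), 108--192.

\bibitem{Spi} M.~Spivakovsky, Valuations, the linear Artin approximation theorem and convergence of formal functions, in \emph{Proceedings of the II SBWAG}, Santiago de Compostela.

\bibitem{Tir} M.~P.~Tirado Hern\'andez, Leaps of modules of integrable derivations in the sense of Hasse-Schmidt, arXiv preprint, 2019.

\end{thebibliography}
\end{document}
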